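\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,tmargin=35mm,bmargin=35mm,hmargin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}

\title[Flat cotorsion modules via divisible parts]
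{Flat cotorsion modules over Noether algebras via divisible parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kanda and Nakamura classifying the
flat cotorsion modules over a Noether algebra, and hence of Enochs' theorem
for commutative noetherian rings. To a flat module $M$ and a prime ideal $P$
we attach the divisible part of $M/MP$. One noetherian induction shows that
these divisible parts detect pure monomorphisms, and the classification
follows. The same argument computes the cotorsion envelope of every flat
module.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{cotorsion} right modules over a ring $A$ are those $M$ for which
$\Ext^1_A(-,M)$ vanishes on flat modules. By the theorem of Bican, El Bashir,
and Enochs \cite{BEE01}, every module has a flat cover and a cotorsion
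envelope. In the resulting homological algebra, the modules that are both flat
and cotorsion are the building blocks of minimal resolutions, so one wants a
list of them. For $A=\mathbb{Z}$ the list is part of the theory of
algebraically compact groups, which goes back to Kaplansky \cite{Kap54}. For a
commutative noetherian ring $R$ it is due to Enochs \cite{Eno84}: it consists
of the products, over $\p\in\Spec R$, of $\p$-adic completions of free
$R_\p$-modules.

Kanda and Nakamura \cite{KN22} extended this to a \emph{Noether $R$-algebra}
$A$, by which one means an associative algebra over a commutative noetherian
ring $R$ whose underlying $R$-module is finitely generated. Let $P$ belong to
the set $\Spec A$ of two-sided prime ideals, and let $\p=P\cap R$ be its
preimage in $R$. The injective envelope of the left $A$-module $A/P$ is a
finite direct sum of copies of one indecomposable module $I_{A^\op}(P)$.
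Writing $E_R(R/\p)$ for the injective envelope of the $R$-module $R/\p$, put
\[
T_A(P):=\Hom_R(I_{A^\op}(P),E_R(R/\p)).
\]
For a right $A$-module $N$, let $N^{(B)}$ be the direct sum of copies of $N$
indexed by a set $B$, and let $N^\wedge_\p:=\varprojlim_n N/N\p^n$. Our purpose
is to give a simpler proof of their result \cite[Theorem~1.1]{KN22}:

\begin{theorem}[Kanda--Nakamura; Theorem~\ref{Main}]\label{intro.Main}
Over a Noether $R$-algebra $A$, the flat cotorsion right modules are, up to
isomorphism, exactly the products
\[
\prod_{P\in\Spec A}(T_A(P)^{(B_P)})^\wedge_{P\cap R},
\]
where the $B_P$ are sets. The isomorphism class of such a product determines
the cardinality of every $B_P$.
\end{theorem}

The proof in \cite{KN22} follows Enochs' plan; see \cite[\S11]{Pos17} for
another account of that plan in the commutative case. A flat cotorsion module
is first realized as a direct summand of its double dual, which is a product
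of the required form by the structure theory of injective modules. One must
then analyze the direct summands of such a product. This is done in
\cite[\S3]{KN22} with completion, colocalization, and an extension of
Thompson's isomorphism criterion \cite[Lemma~3.1]{Tho19}. The resulting local
complete factors are classified in \cite[\S\S4--5]{KN22} by identifying them
with flat covers of semisimple modules.

We replace these stages by the study of one functor. For a right $A$-module
$M$, set
\[
D_P(M):=\bigcap_{s\in R\setminus\p}(M/MP)s .
\]
When $M$ is flat, $D_P(M)$ is a module over the simple artinian ring
$A_\p/P_\p$, so it is a direct sum of a well-defined cardinal number
$\mu_P(M)$ of simple modules. The proof rests on two observations.
\begin{enumerate}
\item[(a)] A homomorphism $f$ of flat modules is injective with flat cokernel
as soon as every $D_P(f)$ is injective.
\item[(b)] The functor $D_P$ commutes with products, and it vanishes on every
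factor in Theorem~\ref{intro.Main} other than the one indexed by $P$.
\end{enumerate}
Thanks to (b), one can construct, one factor at a time, a map $f$ from any
flat module $M$ to a product as in the theorem such that every $D_P(f)$ is
bijective. If $M$ is cotorsion, then $f$ splits by (a), and its cokernel is
zero by (a) again.

This argument does not use pure-injectivity, covers, the decomposition of
injective modules, Matlis' duality theorem, or the flatness and idempotence of
adic completion. Beyond elementary homological algebra, we quote only the
Wedderburn--Artin theorem and the basic properties of $E_R(R/\p)$ stated in
\S\ref{subsec.Inj}. No result of \cite{Eno84} or \cite{KN22} is assumed. Since
the map $f$ exists for every flat module, we also obtain a stronger statement:

\begin{theorem}[Theorem~\ref{Envelope}]\label{intro.Envelope}
The cotorsion envelope of a flat right module $M$ over a Noether $R$-algebra
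is the product in Theorem~\ref{intro.Main} with $|B_P|=\mu_P(M)$ for all $P$.
\end{theorem}

Several ingredients have earlier sources. The closest precedent for (a) is the
fiber criterion for purity: over a commutative noetherian ring, a map of flat
modules that is injective after tensoring with each residue field is injective
with flat cokernel. This is a case of a theorem of Hashimoto \cite{Has08}; see
also Hai, Nguyen, and dos Santos \cite{HNS24}. Noetherian induction is the
usual method for such criteria. What we add is that it suffices to test the
divisible part, a subspace of the fiber. This matters because (b) is false for
the whole fiber (Example~\ref{Integers}).

The functor $D_P$ is a substitute for the semisimple quotient of
$\Hom_R(R_\p,M)$, which appears in the commutative theory of minimal flat
resolutions \cite{Xu96}. Zhang \cite[Lemma~5.1]{Zha26} recently deduced from
the results of \cite{KN22} that these quotients detect nonzero flat cotorsion
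modules over Noether algebras. We prove a detection statement first and deduce
the classification from it. Facchini \cite{Fac85} obtained invariants of
pure-injective modules in a similar spirit, using functors to spectral
categories. The description of the factors as duals of injective modules, and
their lifting property, come from \cite{Eno84} and
\cite[Propositions~4.10 and 5.4]{KN22}; we give direct proofs. Finally,
Positselski \cite{Pos26} studies flat cotorsion contramodules over
pro-noetherian commutative rings. We have seen only parts of that preprint and
make no comparison with its method.

Section~\ref{sec.Prelim} proves the standard facts that we need.
Sections~\ref{sec.Purity} and \ref{sec.Factors} establish (a) and (b).
Theorem~\ref{intro.Main} is proved in Section~\ref{sec.Main}, and
Section~\ref{sec.Env} derives the consequences for envelopes and covers.

\section{Preliminaries}\label{sec.Prelim}

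We fix a Noether $R$-algebra $A$; it is noetherian on both sides. Ideals are
two-sided. Whenever $P\in\Spec A$ is under discussion, $\p$ stands for
$P\cap R$, and $\kappa(\p):=R_\p/\p R_\p$. For a left module $U$ and an ideal
$J$ of $A$ or $R$, we write $U[J]$ for the submodule $\{u\in U\mid Ju=0\}$. We
use freely that an $R$-linear map between $R_\p$-modules is $R_\p$-linear.
Everything in this section is well known.

\subsection{Products and injective duals}

Let $L$ be a finitely generated left $A$-module, $U$ any left $A$-module,
$\{M_i\}$ a family of right $A$-modules, and $E$ an injective $R$-module. The
canonical maps
\begin{align}
\Big(\prod_i M_i\Big)\otimes_A L&\to\prod_i(M_i\otimes_A L),
\label{eq.Prod}\\
\Hom_R(U,E)\otimes_A L&\to\Hom_R(\Hom_{A^\op}(L,U),E)
\label{eq.Eval}
\end{align}
are bijective. Indeed, they are bijective for $L=A$, all four functors are
right exact in $L$, and $L$ is finitely presented. Taking $L=A/J$ in
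\eqref{eq.Eval} for an ideal $J$, we see that restriction to $U[J]$ induces an
isomorphism of right $A$-modules
\begin{equation}\label{eq.Res}
\Hom_R(U,E)/\Hom_R(U,E)J\isoto\Hom_R(U[J],E).
\end{equation}

\begin{lemma}\label{Duals}
Let $U$ be a left $A$-module and $E$ an injective $R$-module.
\begin{enumerate}
\item If $V\subseteq U$ is a submodule and $F$ is a flat right $A$-module,
then every $A$-homomorphism $F\to\Hom_R(V,E)$ lifts to $\Hom_R(U,E)$.
\item If $U$ is injective, then $\Hom_R(U,E)$ is flat cotorsion.
\item Every product of flat cotorsion right $A$-modules is flat cotorsion.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the adjunction $\Hom_A(-,\Hom_R(U,E))\cong\Hom_R(-\otimes_AU,E)$.

(1): The map $F\otimes_AV\to F\otimes_AU$ is injective, so its dual under
$\Hom_R(-,E)$ is surjective.

(2): The right-hand side of \eqref{eq.Eval} is exact in $L$, which gives
flatness. Let $0\to K\to G\to F\to0$ be exact with $G$ free and $F$ flat. Then
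$K\otimes_AU\to G\otimes_AU$ is injective, so every map $K\to\Hom_R(U,E)$
extends to $G$. Hence $\Ext^1_A(F,\Hom_R(U,E))=0$.

(3): Use \eqref{eq.Prod} and the fact that $\Ext^1_A(F,-)$ preserves products.
\end{proof}

\subsection{Prime ideals and filtrations}

Let $P\in\Spec A$. Each $s\in R\setminus\p$ acts injectively on $A/P$, because
$as\in P$ implies $aAs\subseteq P$. Thus $\p$ is prime, and $A/P$ embeds in
its localization $A_\p/P_\p$. The latter is a prime finite-dimensional
$\kappa(\p)$-algebra, hence a simple artinian ring. Its modules are the
$A$-modules killed by $P$ on which $R\setminus\p$ acts bijectively. Let
$S_A(P)$ and $S_{A^\op}(P)$ be its simple right and left modules; both have
annihilator $P$ in $A$. Every right $A_\p/P_\p$-module is isomorphic to
$S_A(P)^{(B)}$ for a set $B$ of uniquely determined cardinality.

\begin{lemma}\label{Primes}
The following hold.
\begin{enumerate}
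\item If $Q\subsetneq P$ are prime ideals of $A$, then
$Q\cap R\subsetneq P\cap R$.
\item Every finitely generated left $A$-module $L$ has a finite filtration in
which each factor embeds in $(A/P)^n$ for some $n$ and some prime ideal
$P\supseteq\Ann_AL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): If $Q\cap R=\p$, then $A_\p/Q_\p\to A_\p/P_\p$ is a surjection of simple
rings, hence bijective. The maps from $A$ to these rings have kernels $Q$ and
$P$, so $Q=P$.

(2): Suppose $L\neq0$. Among the nonzero submodules of $L$, choose one, $L'$,
whose annihilator $P$ is maximal. Every nonzero submodule of $L'$ then has
annihilator $P$. If $aAb\subseteq P$ and $b\notin P$, then $a$ kills
$AbL'\neq0$, so $a\in P$; thus $P$ is prime. For $s\in R\setminus\p$, the
kernel of $s$ on $L'$ is a submodule killed by $s$, hence zero. So $L'$ embeds
in $L'_\p$, which is a finitely generated $A_\p/P_\p$-module and therefore
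embeds in some $(A_\p/P_\p)^n$. Multiplying by a common denominator of the
images of finitely many generators of $L'$, we embed $L'$ in $(A/P)^n$. Now
repeat with $L/L'$. The process stops because $L$ is noetherian.
\end{proof}

\subsection{Indecomposable injective modules}\label{subsec.Inj}

We quote the following from commutative algebra (\cite[\S3]{Mat58}; see also
\cite[\S18]{Mats89}). The module $E=E_R(R/\p)$ is an $R_\p$-module with
$E[\p]\cong\kappa(\p)$ and $E=\bigcup_nE[\p^n]$, and each $E[\p^n]$ is finitely
generated over $R_\p$. Since $R$ is noetherian, $E^{(B)}$ is injective for
every set $B$.

Let $I_{A^\op}(P)$ be the injective envelope of the left $A$-module
$S=S_{A^\op}(P)$. Every nonzero $A$-submodule $V$ of $S$ satisfies $V_\p=S$.
Hence any two such submodules intersect nontrivially, and $I_{A^\op}(P)$ is
indecomposable. As $A/P$ is essential in $A_\p/P_\p$, a finite direct sum of
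copies of $S$, this is the module $I_{A^\op}(P)$ of the introduction.

\begin{lemma}\label{Inj}
Let $P\in\Spec A$, $I:=I_{A^\op}(P)$, and $S:=S_{A^\op}(P)$.
\begin{enumerate}
\item Every $s\in R\setminus\p$ acts bijectively on $I$.
\item $I[P]=S$, and $I[Q]=0$ for every ideal $Q\not\subseteq P$.
\item $I=\bigcup_nI[\p^n]$, and each $I[\p^n]$ is finitely generated over
$R_\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The kernel of $s$ meets the essential submodule $S$ trivially, so it is
zero. Then $sI\cong I$ is a direct summand of $I$ containing $sS=S$, so $sI=I$.

(2): By (1), $I[P]$ is an $A_\p/P_\p$-module. Its essential submodule $S$ is
therefore a direct summand, and so equals $I[P]$. If $I[Q]\neq0$, then
$V:=I[Q]\cap S\neq0$, and $Q$ kills $V_\p=S$. Hence $Q\subseteq P$.

(3): Put $E:=E_R(R/\p)$. Since $S$ is a nonzero $\kappa(\p)$-vector space and
$E$ is injective, some $R$-linear map $\lambda\colon I\to E$ is nonzero on
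$S$. The $A_\p$-homomorphism
\[
I\to\Hom_R(A,E),\qquad x\mapsto(a\mapsto\lambda(ax)),
\]
is nonzero on the simple $A_\p$-module $S$. It is thus injective on $S$, and
hence on $I$. A surjection $R^m\to A$ now gives an $R_\p$-linear embedding
$I\to E^m$, and both claims follow from those for $E$.
\end{proof}

\section{Detection of pure monomorphisms by divisible parts}\label{sec.Purity}

This section contains the main step of the proof, Proposition~\ref{Purity}. We
begin with the formal properties of the functors involved.

\begin{definition}
For $P\in\Spec A$ and a right $A$-module $M$, the \emph{divisible part of $M$
at $P$} is the submodule
\[
D_P(M):=\bigcap_{s\in R\setminus\p}(M/MP)s
\]
of $M/MP=M\otimes_A(A/P)$. This defines an additive functor $D_P$ on right
$A$-modules.
\end{definition}

\begin{lemma}\label{Div}
Let $P\in\Spec A$.
\begin{enumerate}
\item $D_P$ commutes with direct products and with direct sums.
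\item If $M$ is flat, then $D_P(M)$ is an $A_\p/P_\p$-module, and it is a
direct summand of the $A$-module $M/MP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The functor $-\otimes_A(A/P)$ commutes with sums and, by \eqref{eq.Prod},
with products. An element of a sum or product is divisible by $s$ exactly when
all its components are.

(2): Every $s\in R\setminus\p$ acts injectively on $A/P$, hence on $M/MP$ by
flatness. Let $x\in D_P(M)$ and write $x=ys$ with $y\in M/MP$. For each
$t\in R\setminus\p$ we can also write $x=zts$, and then $y=zt$. So
$y\in D_P(M)$, and $s$ acts bijectively on $D_P(M)$. This proves the first
claim. We now have
\[
D_P(M)\subseteq M/MP\subseteq(M/MP)_\p,
\]
where the outer terms are modules over the semisimple ring $A_\p/P_\p$. Choose
a projection of $(M/MP)_\p$ onto $D_P(M)$ and restrict it to $M/MP$.
\end{proof}

For flat $M$, we may thus define a cardinal $\mu_P(M)$ by
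$D_P(M)\cong S_A(P)^{(\mu_P(M))}$.

\begin{proposition}\label{Purity}
Let $f\colon M\to N$ be a homomorphism of flat right $A$-modules such that
$D_P(f)$ is injective for all $P\in\Spec A$. Then $f$ is injective and
$\Cok f$ is flat.
\end{proposition}

\begin{proof}
Call a finitely generated left $A$-module $L$ \emph{good} if $f\otimes_AL$ is
injective. Since $M\otimes_A-$ and $N\otimes_A-$ are exact, submodules and
extensions of good modules are good. Lemma~\ref{Primes}(2) therefore gives:
\begin{equation}\label{eq.Good}
\text{if $A/Q$ is good for all primes $Q\supseteq\Ann_AL$, then $L$ is good.}
\end{equation}

Suppose that $A/P$ is not good for some prime $P$, and take $P$ maximal with
this property. Let $x$ be a nonzero element of the kernel of $M/MP\to N/NP$.
For $s\in R\setminus\p$, the ideal $J:=P+As$ strictly contains $P$, so $A/J$
is good by \eqref{eq.Good}. In other words, $M/MJ\to N/NJ$ is injective. Hence
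$x$ maps to zero in $M/MJ$, that is,
\[
x\in MJ/MP=(M/MP)s.
\]
As $s$ was arbitrary, $x\in D_P(M)$. This contradicts the injectivity of
$D_P(f)$.

So every $A/P$ is good, and by \eqref{eq.Good} every finitely generated $L$ is
good. The case $L=A$ says that $f$ is injective. Since $N$ is flat, we then
have $\Tor_1^A(\Cok f,L)\cong\Ker(f\otimes_AL)=0$ for all finitely generated
$L$, so $\Cok f$ is flat.
\end{proof}

\begin{corollary}\label{Iso}
Let $M$ and $N$ be flat right $A$-modules.
\begin{enumerate}
\item If $D_P(M)=0$ for all $P\in\Spec A$, then $M=0$.
\item If $M$ is cotorsion and $f\colon M\to N$ is a homomorphism such that
$D_P(f)$ is bijective for all $P\in\Spec A$, then $f$ is an isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
(1): Apply Proposition~\ref{Purity} to $M\to0$.

(2): By Proposition~\ref{Purity}, $f$ is injective with flat cokernel $C$. As
$\Ext^1_A(C,M)=0$, we may identify $f$ with the inclusion $M\to M\oplus C$.
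Then $D_P(C)=\Cok D_P(f)=0$ for all $P$, so $C=0$ by (1).
\end{proof}

\section{Divisible parts of duals of injective modules}\label{sec.Factors}

For $P\in\Spec A$ and a set $B$, put
\[
X_P(B):=\Hom_R(I_{A^\op}(P),E_R(R/\p)^{(B)}).
\]
This right $A$-module is flat cotorsion by Lemma~\ref{Duals}(2), and it is
$T_A(P)$ when $|B|=1$. We first identify it with a factor in
Theorem~\ref{intro.Main}, and then compute its divisible parts. In both proofs
we abbreviate $I:=I_{A^\op}(P)$, $S:=S_{A^\op}(P)$, and $E:=E_R(R/\p)$.

\begin{proposition}\label{Completion}
There is an isomorphism $X_P(B)\cong(T_A(P)^{(B)})^\wedge_\p$ of right
$A$-modules.
\end{proposition}

\begin{proof}
Write $T:=T_A(P)$. We have isomorphisms
\[
T^{(B)}/T^{(B)}\p^n\cong\Hom_R(I[\p^n],E)^{(B)}\cong\Hom_R(I[\p^n],E^{(B)}).
\]
The first comes from \eqref{eq.Res} with $J=\p^nA$, and the second holds
because $I[\p^n]$ is finitely generated over $R_\p$ (Lemma~\ref{Inj}(3)). As
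$n$ varies, the projections on the left correspond to the restrictions on the
right. Since $I=\bigcup_nI[\p^n]$, the inverse limit of the right-hand side is
$\Hom_R(I,E^{(B)})$.
\end{proof}

\begin{proposition}\label{Factors}
Let $P\in\Spec A$, let $B$ be a set, and put $X:=X_P(B)$.
\begin{enumerate}
\item $D_P(X)=X/XP\cong S_A(P)^{(B)}$.
\item Every homomorphism from a flat right $A$-module to $X/XP$ lifts to $X$.
\item $D_Q(X)=0$ for every prime ideal $Q\neq P$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each prime ideal $Q$, \eqref{eq.Res} identifies $X\to X/XQ$ with the
restriction map
\[
\Hom_R(I,E^{(B)})\to\Hom_R(I[Q],E^{(B)}).
\]

(1): By Lemma~\ref{Inj}(2), $I[P]=S$. This is a finite-dimensional
$\kappa(\p)$-vector space, and $E[\p]\cong\kappa(\p)$, so
\[
X/XP\cong\Hom_{\kappa(\p)}(S,\kappa(\p))^{(B)}\cong S_A(P)^{(B)}.
\]
Here we used that, over a finite-dimensional algebra, the vector space dual of
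a simple left module is a simple right module. In particular, $R\setminus\p$
acts bijectively on $X/XP$, so $D_P(X)=X/XP$.

(2): This is Lemma~\ref{Duals}(1) for $I[P]\subseteq I$.

(3): If $Q\not\subseteq P$, then $I[Q]=0$ by Lemma~\ref{Inj}(2), so $X/XQ=0$.
If $Q\subsetneq P$, then Lemma~\ref{Primes}(1) provides
$s\in\p\setminus(Q\cap R)$. Let $\varphi\in D_Q(X)$, viewed as a map
$I[Q]\to E^{(B)}$, and let $x\in I[Q]$. By Lemma~\ref{Inj}(3), $s^nx=0$ for
some $n$. Since $s^n\notin Q\cap R$, we can write $\varphi=\psi s^n$ with
$\psi\in X/XQ$. Then $\varphi(x)=\psi(s^nx)=0$. Hence $\varphi=0$.
\end{proof}

\section{Decomposition of flat cotorsion modules}\label{sec.Main}

Let $\{B_P\}_{P\in\Spec A}$ be a family of sets. By Lemma~\ref{Div}(1) and
Proposition~\ref{Factors}, the projection onto the factor indexed by $P$
induces an isomorphism
\begin{equation}\label{eq.DivOfProd}
D_P\Big(\prod_{Q\in\Spec A}X_Q(B_Q)\Big)\isoto D_P(X_P(B_P))
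\cong S_A(P)^{(B_P)}.
\end{equation}
So the effect of $D_P$ on a map into this product depends on only one
component of the map, and the components can be chosen independently.

\begin{proposition}\label{Comparison}
Let $M$ be a flat right $A$-module, and choose sets $B_P$ with
$|B_P|=\mu_P(M)$. Then there is a homomorphism
\[
f\colon M\to\prod_{P\in\Spec A}X_P(B_P)
\]
such that $D_P(f)$ is bijective for all $P\in\Spec A$.
\end{proposition}

\begin{proof}
Fix $P$ and put $X:=X_P(B_P)$. By Proposition~\ref{Factors}(1), there is an
isomorphism $u\colon D_P(M)\to D_P(X)=X/XP$. By Lemma~\ref{Div}(2), $u$ extends
to a map $v\colon M/MP\to X/XP$. By Proposition~\ref{Factors}(2), the composite
$M\to M/MP\to X/XP$ lifts to a map $f_P\colon M\to X$. Then $f_P$ induces $v$
modulo $P$, so $D_P(f_P)=u$ is bijective. By \eqref{eq.DivOfProd}, the map
$f:=(f_P)_P$ has the required property.
\end{proof}

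We can now prove Theorem~\ref{intro.Main}, together with a formula for the
multiplicities.

\begin{theorem}\label{Main}
For a right $A$-module $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is flat cotorsion.
\item $M\cong\prod_{P\in\Spec A}(T_A(P)^{(B_P)})^\wedge_{P\cap R}$ for some
sets $B_P$.
\end{enumerate}
In every decomposition as in \textup{(2)}, we have $|B_P|=\mu_P(M)$ for all
$P$.
\end{theorem}

\begin{proof}
By Proposition~\ref{Completion}, the product in (2) is isomorphic to
$\prod_PX_P(B_P)$. If (2) holds, then $M$ is flat cotorsion by
Lemma~\ref{Duals}, and $|B_P|=\mu_P(M)$ by \eqref{eq.DivOfProd}. If (1) holds,
then the map $f$ of Proposition~\ref{Comparison} is an isomorphism by
Corollary~\ref{Iso}(2).
\end{proof}

The list of indecomposable modules in \cite[Corollary~1.2]{KN22} follows.

\begin{corollary}
The modules $T_A(P)$, for $P\in\Spec A$, are indecomposable and pairwise
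non-isomorphic. Every indecomposable flat cotorsion right $A$-module is
isomorphic to one of them.
\end{corollary}

\begin{proof}
By Proposition~\ref{Factors}, $\mu_Q(T_A(P))$ is $1$ for $Q=P$ and $0$
otherwise. So the modules $T_A(P)$ are nonzero and pairwise non-isomorphic. If
$T_A(P)$ is a direct sum of two submodules, then all $\mu_Q$ vanish on one of
them, and that one is zero by Corollary~\ref{Iso}(1). Finally, by
Theorem~\ref{Main}, a nonzero flat cotorsion module has a direct summand
$X_P(B)$ with $B\neq\emptyset$, and hence a direct summand $T_A(P)$.
\end{proof}

\section{Cotorsion envelopes and flat covers}\label{sec.Env}

A map $f\colon M\to X$ with $X$ cotorsion is a \emph{cotorsion envelope} if
every map from $M$ to a cotorsion module factors through $f$, and every
endomorphism $h$ of $X$ with $hf=f$ is invertible. \emph{Flat covers} are
defined dually, with flat modules in place of cotorsion modules. In view of
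Proposition~\ref{Completion}, the next result proves
Theorem~\ref{intro.Envelope}.

\begin{theorem}\label{Envelope}
For every flat right $A$-module $M$, the map $f\colon M\to X:=\prod_PX_P(B_P)$
of Proposition~\ref{Comparison} is a cotorsion envelope.
\end{theorem}

\begin{proof}
The module $X$ is flat cotorsion, and $f$ is injective with flat cokernel by
Proposition~\ref{Purity}. So every map from $M$ to a cotorsion module extends
to $X$. If $hf=f$, then $D_P(h)$ is the identity for all $P$, because $D_P(f)$
is bijective. Hence $h$ is invertible by Corollary~\ref{Iso}(2).
\end{proof}

We also recover the following descriptions from \cite[Theorem~7.6]{KN22}.

\begin{corollary}
For all sets $B_P$, the module $X:=\prod_PX_P(B_P)$ is the cotorsion envelope
of $\bigoplus_PT_A(P)^{(B_P)}$ and the flat cover of $\prod_PS_A(P)^{(B_P)}$.
\end{corollary}

\begin{proof}
The direct sum is flat and has $\mu_P=|B_P|$, by Lemma~\ref{Div}(1) and
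Proposition~\ref{Factors}. So the first claim follows from
Theorem~\ref{Envelope}.

For the second, let $\pi\colon X\to\prod_PS_A(P)^{(B_P)}$ be the product of the
quotient maps given by Proposition~\ref{Factors}(1). By
Proposition~\ref{Factors}(2), every map from a flat module to the target
factors through $\pi$. The component of $\pi$ at $P$ induces a map
$X/XP\to S_A(P)^{(B_P)}$, which is injective on $D_P(X)$ by
\eqref{eq.DivOfProd}. So $\pi h=\pi$ forces every $D_P(h)$ to be the identity,
and then $h$ is invertible by Corollary~\ref{Iso}(2).
\end{proof}

\begin{example}\label{Integers}
Let $A=R=\mathbb{Z}$ and let $M$ be torsion-free. Then $D_{(0)}(M)$ is the
largest divisible subgroup of $M$, and $D_{(p)}(M)=M/pM$ for each prime number
$p$. Theorem~\ref{Envelope} gives the classical envelope
\[
D_{(0)}(M)\times\prod_p(\mathbb{Z}_p^{(B_p)})^\wedge_{(p)},
\qquad |B_p|=\dim_{\mathbb{F}_p}M/pM,
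\]
where $\mathbb{Z}_p$ is the ring of $p$-adic integers. This case already shows
why we use divisible parts instead of fibers. The fiber functor
$-\otimes_{\mathbb{Z}}\mathbb{Q}$ does not vanish on $\mathbb{Z}_p$ and does
not commute with products, whereas $D_{(0)}$ does both.
\end{example}

\end{document}
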